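\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\camb}{\mathsf{camb}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{An Optimal Convergence Bound\\ for Parikh's Theorem beyond Idempotence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{commutative ambiguity} of a context-free grammar counts derivation trees by the Parikh vector of their yield. Its $d$-th Newton approximation counts only the trees of dimension at most $d$. Luttenberger and Schlund proved that, for a grammar with $n$ variables, every coefficient of the $(n+k)$-th approximation is either correct or at least $2^{2^k}$. We show that, for all $n$ and all $k$ beyond an absolute constant, the best possible bound is exactly $C_{2^{k+2}-1}-1$, where $C_m$ is the $m$-th Catalan number. For every $k\ge1$ we prove the bound $C_{2^{k+1}-1}$.

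These results determine the worst-case number of Newton steps over commutative $\omega$-continuous semirings with $K=K+1$: exactly for all large $K$, and to within one step for every $K$.
\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
Green et al.\ \cite{GKT07} describe the provenance of a Datalog query as the least solution of an algebraic system over a commutative semiring. For example, take the program that computes the transitive closure by joining two paths, and run it on a graph consisting of a single loop $e$. The system is
\[
X=e+X^2 .
\]
In its least solution, the coefficient of $e^{m+1}$ counts the proofs that use the loop $m+1$ times. This is the Catalan number $C_m=\frac1{m+1}\binom{2m}{m}$. For a general system, the least solution is the commutative ambiguity $\camb_X$ of the associated context-free grammar.

Newton's method \cite{EKL07,EKL10} approximates $\camb_X$ from below by rational series $\camb_X^{[0]},\camb_X^{[1]},\dots$. Here $\camb_X^{[d]}$ counts the derivation trees of dimension (Strahler number) at most $d$. In the example, $\camb_X^{[d]}$ first errs at the monomial $e^{2^{d+1}}$, where it misses only the perfect binary tree. So if we count proofs only up to a threshold, finitely many steps give the exact answer.

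To ask how many steps are needed in general, let $L(n,k)$ be the largest integer $L$ such that
\[
\camb_X^{[n+k]}(v)\ \ge\ \min\bigl(\camb_X(v),\,L\bigr)
\]
for all grammars with $n$ variables, all variables $X$ and all Parikh vectors $v$. Esparza, Kiefer and Luttenberger \cite{EKL07} proved $L(n,0)\ge1$, which implies Parikh's theorem. Luttenberger and Schlund \cite[Theorem~4.2]{LS11} proved $L(n,k)\ge2^{2^k}$ and deduced a version of Parikh's theorem for bounded multiplicities; see also the journal version \cite{LS16}. We know of no better bound.

\paragraph*{Contribution and related work}
We prove that there is an absolute constant $k_0$ such that
\[
L(n,k)=C_{2^{k+2}-1}-1\qquad\text{for all $n\ge1$ and all $k\ge k_0$}
\]
(Theorem~\ref{thm:exact}). This number is $\Theta(2^{8\cdot2^k-3k/2})$, roughly the eighth power of the earlier bound. No restriction is placed on the number or the length of the rules. In other words, each additional variable delays the worst case by exactly one step, and otherwise no system is worse than $X=e+X^2$.

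We have not computed $k_0$, and we do not determine $L(n,k)$ for the finitely many $k<k_0$. For these, a shorter argument gives
\[
C_{2^{k+1}-1}\ \le\ L(n,k)\ \le\ C_{2^{k+2}-1}-1\qquad(k\ge1)
\]
(Theorem~\ref{thm:all} and Example~\ref{ex:upper}). For $k=1,2,3$ the lower bound thus rises from $4,\ 16,\ 256$ to $5,\ 429,\ 9694845$.

The idea of moving pumps inside a derivation tree to lower its dimension comes from \cite{EKL07,LS11}. In \cite{LS11} the $2^{2^k}$ trees arise from $2^k$ independent choices of whether to move a pump. We instead count all trees with a given multiset of rules, using the classical multivariate Lagrange formula \cite{GK97,BR98,CL16}. Two further steps are needed. The first is an injection which lets us disregard the dimension while counting (Lemma~\ref{lem:min}). The second is a stability argument: in a tree with few rearrangements, one variable does essentially all the recursion (Lemma~\ref{lem:structure}). The example for the upper bound combines two standard ones, the Catalan grammar and a chain of doubling rules. The enumeration of binary trees by dimension goes back to work such as \cite{FRV79}.

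Frisk et al.\ \cite{FIK26} recently showed that ordinary fixed-point iteration converges within $(2p+2)n$ steps over $p$-stable commutative semirings, which is optimal up to a constant factor. That result concerns the height of derivation trees, whereas ours concerns their dimension. Ganty and Guti\'errez \cite{GG18} study which weighted grammars are Parikh-equivalent to regular ones.

\paragraph*{Structure of the paper}
Section~\ref{sec:pre} fixes notation and states the known results we use. Section~\ref{sec:re} develops the tools for counting rearrangements. Section~\ref{sec:conv} contains the bounds on $L(n,k)$, and Section~\ref{sec:col} applies them to collapsed semirings. Proofs not given in the text are in the appendix.

\section{Preliminaries}\label{sec:pre}

\paragraph*{Derivation trees}
Trees are finite and ordered. Every node of a derivation tree carries a rule $Y\to\gamma$ and has one child for each occurrence of a variable in $\gamma$. Such a node is a \emph{$Y$-node}, and a tree whose root is a $Y$-node is a \emph{$Y$-tree}. A subtree consists of a node and all its descendants. We write $l(t)$ for the number of distinct variables in $t$. A \emph{forest} is a finite sequence of derivation trees.

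A leaf has \emph{dimension} $0$. If the largest dimension among the children of a node is $j$, then the node has dimension $j$ if exactly one child attains $j$, and $j+1$ otherwise. The dimension of a tree is that of its root. A node is \emph{splitting} if it has no child of its own dimension. Every tree of dimension $j$ contains a splitting node of dimension $j$, and for $j\ge1$ this node has at least two children of dimension $j-1$. We use the following consequences freely.
\begin{itemize}
\item A tree of dimension $j$ has $2^i$ disjoint subtrees of dimension $j-i$, for $0\le i\le j$. At least $2^j-1$ of its nodes have two or more children.
\item Let $s$ be a subtree of $t$ with $\dim s\le d$. If all subtrees hanging off the path from the root to $s$ have dimension less than $d$, then $\dim t\le d$.
\end{itemize}
For a Parikh vector $v$, let $\camb_X(v)\in\N\cup\{\infty\}$ be the number of $X$-trees whose yield has Parikh vector $v$. Let $\camb^{[d]}_X(v)$ be the number of those of dimension at most $d$.

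\begin{definition}
A \emph{rearrangement} of a forest $f$ is a forest with the same sequence of root variables and the same multiset of rules. We write $N(f)$ for the number of rearrangements of $f$. For a tree $t$, we write $N_d(t)$ for the number of its rearrangements of dimension at most $d$.
\end{definition}

Rearranging preserves the Parikh vector. If $f'$ consists of disjoint subtrees of $f$, then $N(f')\le N(f)$.

Let $u$ be a $Y$-node of $f$, and $u'$ a $Y$-node properly below it. The subtree at $u$, with a hole in place of the subtree at $u'$, is a \emph{$Y$-pump} $p$. We write $f-p$ for the result of replacing the subtree at $u$ by the subtree at $u'$. Conversely, $p$ can be inserted at any $Y$-node.

\begin{lemma}[\cite{EKL07,LS11}]\label{lem:known}
\begin{enumerate}
\item[(a)] Every tree $t$ has a rearrangement of dimension at most $l(t)$.
\item[(b)] If $\dim t\ge l(t)$, then for some $Y$ there is a $Y$-node of $t$ with two incomparable $Y$-nodes below it. In particular, $t$ contains a pump.
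\end{enumerate}
\end{lemma}

Part (a) is \cite[Lemma~4.1]{LS11}, applied after giving each rule a letter of its own. Part (b) follows by induction on the dimension: if the conclusion fails, the variable of a splitting node occurs below at most one of its children.

\paragraph*{Counting forests}
For a nonempty multiset with multiplicities $m_1,\dots,m_r$, put
\[
\kappa(m_1,\dots,m_r)=\frac{(m_1+\dots+m_r-1)!}{m_1!\cdots m_r!}.
\]
Let $\kappa_Y(f)$ be this number for the multiset of rules at the $Y$-nodes of $f$.

Choose one $Y$-node for each variable $Y$ of $f$. Draw an arc from $Y$ to the variable of the chosen node's parent, if it has a parent. Let $\tau(f)$ be the number of choices for which the arcs contain no cycle; a loop counts as a cycle.

\begin{theorem}[Lagrange inversion \cite{GK97,BR98,CL16}]\label{thm:lagrange}
$N(f)=\tau(f)\prod_Y\kappa_Y(f)$, where $Y$ ranges over the variables of $f$.
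\end{theorem}

The cited papers use other notation, so the appendix recalls the short proof.

\section{Rearranging}\label{sec:re}

We first turn Theorem~\ref{thm:lagrange} into lower bounds. Let $D(f)$ be the set of variables that are rewritten by at least two different rules in $f$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] Let $D'\subseteq D(f)$ be linearly ordered. Suppose each $Y\in D'$ has at least $R_Y$ nodes whose nearest proper ancestor with a variable in $D(f)$ either does not exist or has an earlier variable of $D'$. Then
\[
N(f)\ \ge\ \prod_{Y\in D'}R_Y\prod_{Y\in D(f)}\kappa_Y(f).
\]
\item[(b)] For a multiset with at least two different elements, $\kappa\ge1$, and adding an element does not decrease $\kappa$. If the multiset splits into two parts with no element in common, of sizes at least $a\ge1$ and $b\ge1$, then $\kappa\ge\kappa(a,b)$.
\item[(c)] If exactly $a\ge1$ members of a multiset differ from a most frequent element, then $\kappa\ge4^a/(2a+1)^3$.
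\end{enumerate}
\end{lemma}

Catalan numbers appear already when we use one pump from each of several disjoint subtrees.

\begin{lemma}\label{lem:catalan}
If a forest $f$ with at most $n$ variables has $s$ disjoint subtrees of dimension at least $n$, then $N(f)\ge C_s$.
\end{lemma}

These lemmas count rearrangements of every dimension, while we need those of small dimension. The next lemma bridges the gap.

\begin{definition}
Fix integers $k,K\ge1$. A \emph{counterexample} is a derivation tree $t$, of any grammar, with $\dim t>l(t)+k$ and $N_{l(t)+k}(t)<K$. It is \emph{minimal} if no counterexample has fewer nodes.
\end{definition}

If there is no counterexample, then $L(n,k)\ge K$ for all $n$. Indeed, if $\camb_X^{[n+k]}(v)<\camb_X(v)$, then some $X$-tree $t$ with Parikh vector $v$ has dimension greater than $n+k\ge l(t)+k$. Its rearrangements give $\camb_X^{[n+k]}(v)\ge K$.

\begin{lemma}\label{lem:min}
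Let $t$ be a minimal counterexample, and put $n=l(t)$ and $d=n+k$.
\begin{enumerate}
\item[(a)] No rearrangement of $t$ has a proper subtree $s$ with $\dim s>l(s)+k$. In particular, the root of $t$ is splitting and has dimension $d+1$.
\item[(b)] $N(t-p)<K$ for every pump $p$ of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By minimality, such an $s$ has at least $K$ rearrangements of dimension at most $d$. Replace each subtree hanging off the path to $s$ by a fixed rearrangement of dimension at most $n<d$. This gives $N_d(t)\ge K$, a contradiction.

(b) If some rearrangement of $t-p$ has dimension greater than $d$, then $N_d(t-p)\ge K$ by minimality. Otherwise $N_d(t-p)=N(t-p)$. It therefore suffices to prove $N_d(t-p)\le N_d(t)$.

Let $p$ be a $Y$-pump. Rearrange, once and for all, the subtrees hanging off the path from its root to its hole so that they have dimension at most $n<d$. Let $t'$ be a rearrangement of $t-p$ with $\dim t'\le d$. Every subtree of $t'$ of dimension $d$ contains a $Y$-node. Otherwise it has at most $n-1$ variables, and inserting $p$ at any $Y$-node of $t'$ contradicts (a).

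Walk down from the root of $t'$ until a $Y$-node $u$ is reached. At each step consider the children whose subtrees contain a $Y$-node, and move to the leftmost one of largest dimension. Insert $p$ at $u$.

No subtree hanging off the walk has dimension $d$. Such a subtree would contain a $Y$-node, so the chosen sibling would also have dimension $d$, and their parent would have dimension $d+1$. Hence the new tree has dimension at most $d$.

The insertion does not decrease the dimension of any subtree along the walk, and it leaves their siblings unchanged. So the same walk in the new tree stops at the root of the inserted pump, and deleting that pump recovers $t'$. The map is injective.
\end{proof}

\section{Speed of Convergence}\label{sec:conv}

We start with the upper bound.

\begin{example}\label{ex:upper}
Consider the grammar with the rules
\[
X_1\to a,\qquad X_i\to X_{i-1}X_{i-1}\quad(2\le i\le n),\qquad X_n\to X_nX_n .
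\]
An $X_n$-tree is a binary tree $T$ with a perfect binary tree of height $n-1$ in place of each leaf. Its dimension is $n-1+\dim T$. For $k\ge-1$, the word $a^{2^{n+k+1}}$ has $C_{2^{k+2}-1}$ such trees, one for each $T$ with $2^{k+2}$ leaves. Only the perfect $T$ gives a dimension greater than $n+k$. Hence $L(n,k)\le C_{2^{k+2}-1}-1$.
\end{example}

\begin{theorem}\label{thm:all}
$L(n,k)\ge C_{2^{k+1}-1}$ for all $n,k\ge1$.
\end{theorem}

\begin{proof}
Suppose $t$ is a minimal counterexample for $K=C_{2^{k+1}-1}$. It has $2^{k+1}$ disjoint subtrees of dimension $l(t)$. One of them contains a pump $p$, by Lemma~\ref{lem:known}(b). The others survive in $t-p$, so $N(t-p)\ge K$ by Lemma~\ref{lem:catalan}. This contradicts Lemma~\ref{lem:min}(b).
\end{proof}

The exact bound needs more, because other grammars come close to Example~\ref{ex:upper}. Take $X\to YY$, $Y\to XX\mid a$. Its perfect tree of dimension $k+3$ has about $4.48^{\Lambda}$ rearrangements, where $\Lambda=2^{k+2}$, against about $4^\Lambda$ in the example. The following lemma says that, for large $k$, a minimal counterexample must resemble the example.

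\begin{lemma}\label{lem:structure}
There is an absolute constant $k_0\ge2$ with the following property. Let $k\ge k_0$, let $t$ be a minimal counterexample for $K=C_{2^{k+2}-1}-1$, and put $n=l(t)$. Then there are a variable $X$ and two $X$-subtrees $s_1,s_2$ of dimension $n+k$, lying in the subtrees of different children of the root, such that the following holds. Every subtree of $s_1$ or $s_2$ whose root is not an $X$-node contains no $X$-node and has dimension at most $n-2$.
\end{lemma}

\begin{theorem}\label{thm:exact}
Let $k\ge k_0$. For every grammar with $n$ variables, every variable $X$ and every Parikh vector $v$,
\[
\camb_X^{[n+k]}(v)\ \ge\ \min\bigl(\camb_X(v),\ C_{2^{k+2}-1}-1\bigr).
\]
The constant is optimal for every $n\ge1$; that is, $L(n,k)=C_{2^{k+2}-1}-1$.
\end{theorem}

\begin{proof}
Optimality is Example~\ref{ex:upper}. Put $\Lambda=2^{k+2}$, and suppose $t$ is a minimal counterexample for $K=C_{\Lambda-1}-1$. Let $n=l(t)$ and $d=n+k$, and take $X,s_1,s_2$ from Lemma~\ref{lem:structure}.

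Cut $s_1$ and $s_2$ into \emph{blocks}. A block is an $X$-node together with the subtrees at those children that are not $X$-nodes; it has a hole for each child that is an $X$-node. In a tree assembled from these blocks, the $X$-nodes form a tree, its \emph{skeleton}. The subtrees inside a block have dimension at most $n-2$. By induction, an assembled tree therefore has dimension at most $n-1$ plus the dimension of its skeleton.

It follows that the skeletons of $s_1$ and $s_2$ have dimension at least $k+1$. So there are at least $2(2^{k+1}-1)=\Lambda-2$ blocks with two or more holes. Select $\Lambda-2$ of them, in a fixed order.

Let $T$ be a binary tree with $\Lambda$ leaves, and let $T_1,T_2$ be the subtrees at the children of its root. We assemble two trees $s_1',s_2'$ as follows.
\begin{itemize}
\item Place the selected blocks at the $\Lambda-2$ inner nodes of $T_1$ and $T_2$, in preorder, using the first two holes of each block for its two children.
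\item Join the remaining blocks with holes into a fixed chain, through their first holes, and put it on top of the first tree.
\item Fill all open positions, including the leaves of $T_1$ and $T_2$, with the blocks without holes.
\end{itemize}
All blocks are used up, because the total number of holes is the number of blocks minus two. We can read $T$ off $(s_1',s_2')$ by skipping the chain and following the first two holes of each block. The skeleton of $s_i'$ has dimension at most $\max(\dim T_i,1)$.

If $T$ is not perfect, then $\dim T\le k+1$. So both $T_i$ have dimension at most $k+1$, and one of them has dimension at most $k$. Hence both $s_i'$ have dimension at most $d$, and one has dimension at most $d-1$. Substitute $s_i'$ for $s_i$ in $t$. Replace every other subtree hanging off the two paths from the root to $s_1$ and $s_2$ by a fixed rearrangement of dimension at most $n\le d-2$. The result is a rearrangement of $t$ of dimension at most $d$.

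There are $C_{\Lambda-1}-1$ choices of $T$, so $N_d(t)\ge K$, a contradiction.
\end{proof}

\section{Collapsed Semirings}\label{sec:col}

A semiring is \emph{collapsed at} $K\ge1$ if $K=K+1$ holds in it. Consider an algebraic system over a commutative $\omega$-continuous semiring. Its least solution and its $d$-th Newton approximation are the values of the series $\camb_X$ and $\camb^{[d]}_X$ of the associated grammar \cite{EKL07,LS11}. If the semiring is collapsed at $K$, these values depend only on the coefficients truncated at $K$.

Let $I(n,K)$ be the least $d$ such that the $d$-th approximation is the least solution, for all systems with $n$ variables over all such semirings collapsed at $K$. Let $k(K)$ be the least $k\ge0$ with $C_{2^{k+2}-1}>K$.

\begin{corollary}
For all $n,K\ge1$,
\[
n+k(K)\ \le\ I(n,K)\ \le\ n+k(K)+1 .
\]
If $k(K)\ge k_0$, then $I(n,K)=n+k(K)$.
\end{corollary}

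\begin{proof}
If $L(n,k)\ge K$, then $I(n,K)\le n+k$. So the two upper bounds follow from Theorems~\ref{thm:all} and~\ref{thm:exact}. For the lower bound, take Example~\ref{ex:upper} with $k=k(K)-1$, over the semiring of power series in $a$ with coefficients truncated at $K$. Since $C_{2^{k+2}-1}\le K$, the missing tree changes a truncated coefficient.
\end{proof}

As $K\to\infty$, we have $k(K)=\lceil\log_2\log_2K-3+o(1)\rceil$. The bound $n+\lceil\log_2\log_2K\rceil$ of \cite{LS11} thus exceeds the truth by about three steps. We conjecture that Theorem~\ref{thm:exact} holds for every $k\ge0$, which would give $I(n,K)=n+k(K)$ for every $K$.

\begin{thebibliography}{FIK{+}26}
\bibitem[BR98]{BR98} E.~A. Bender and L.~B. Richmond. A multivariate Lagrange inversion formula for asymptotic calculations. \emph{Electron. J. Combin.} 5, R33, 1998.
\bibitem[CL16]{CL16} L.~Chaumont and R.~Liu. Coding multitype forests: application to the law of the total population of branching forests. \emph{Trans. Amer. Math. Soc.} 368, 2016. arXiv:1302.0195.
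\bibitem[EKL07]{EKL07} J.~Esparza, S.~Kiefer and M.~Luttenberger. On fixed point equations over commutative semirings. In \emph{STACS}, 2007.
\bibitem[EKL10]{EKL10} J.~Esparza, S.~Kiefer and M.~Luttenberger. Newtonian program analysis. \emph{J. ACM} 57(6), 2010.
\bibitem[FIK{+}26]{FIK26} S.~Frisk, S.~Im, P.~Koutris, B.~Moseley, H.~Ngo, K.~Pruhs and H.~Zhao. Optimal convergence of iterative methods for Datalog$^\circ$. arXiv:2610.04062, 2026.
\bibitem[FRV79]{FRV79} P.~Flajolet, J.-C. Raoult and J.~Vuillemin. The number of registers required for evaluating arithmetic expressions. \emph{Theoret. Comput. Sci.} 9, 1979.
\bibitem[GG18]{GG18} P.~Ganty and E.~Guti\'errez. The Parikh property for weighted context-free grammars. arXiv:1810.01351, 2018.
\bibitem[GK97]{GK97} I.~P. Goulden and D.~M. Kulkarni. Multivariable Lagrange inversion, Gessel--Viennot cancellation, and the matrix tree theorem. \emph{J. Combin. Theory Ser. A} 80:295--308, 1997.
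\bibitem[GKT07]{GKT07} T.~J. Green, G.~Karvounarakis and V.~Tannen. Provenance semirings. In \emph{PODS}, 2007.
\bibitem[LS11]{LS11} M.~Luttenberger and M.~Schlund. An extension of Parikh's theorem beyond idempotence. arXiv:1112.2864, 2011.
\bibitem[LS16]{LS16} M.~Luttenberger and M.~Schlund. Convergence of Newton's method over commutative semirings. \emph{Inf. Comput.} 246:43--61, 2016.
\end{thebibliography}

\appendix
\section{Missing proofs}

\subsection*{Proof of Theorem~\ref{thm:lagrange}}
This is the usual cancellation argument; compare \cite{GK97}. Give the nodes of $f$ distinct names. A \emph{$Y$-slot} is a root position, or a child position of a named node, that is reserved for $Y$. There are as many $Y$-slots as $Y$-nodes, say $m_Y$. Let $m_q$ be the number of uses of the rule $q$. Then $N(f)\prod_q m_q!$ is the number of ways to match nodes to slots of their variable without creating a cycle.

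By inclusion--exclusion, this number is the sum of $(-1)^{|Z|}$ over all matchings and all sets $Z$ of their cycles. Suppose two nodes on cycles of $Z$ have the same variable. Exchanging the slots of the first such pair splits one cycle or merges two, and this is a sign-reversing involution.

In the remaining terms, $Z$ passes exactly once through each variable of some set $S$, and through no other. Such a $Z$ is determined by the slots it uses, and it extends to $\prod_{Y\in S}(m_Y-1)!\prod_{Y\notin S}m_Y!$ matchings. Dividing by $\prod_Y(m_Y-1)!$ leaves the inclusion--exclusion sum for the acyclic choices of one slot per variable, which is $\tau(f)$.\qed

\subsection*{Proof of Lemma~\ref{lem:count}}
(a) Each variable outside $D(f)$ has a single rule in $f$. Eliminate these variables by substitution, keeping different rules distinct. The process terminates because $f$ is finite, and it does not change the number of rearrangements. The parent of a remaining node is now its nearest proper ancestor with a variable in $D(f)$.

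Apply Theorem~\ref{thm:lagrange}. For $Y\in D'$ choose any of the $R_Y$ given nodes, and for every other variable choose a node of least depth. Arcs starting in $D'$ lead to earlier variables of $D'$. All other arcs lead to variables of smaller least depth. So there is no cycle.

(b) Adding an element of multiplicity $m_i$ to a multiset of size $m$ multiplies $\kappa$ by $m/(m_i+1)$. This is at least $1$ if there are two different elements. Moreover $\kappa(1,1)=1$, and identifying two elements does not increase $\kappa$.

(c) Let $m_1\ge m_2\ge\cdots$ be the multiplicities. By (b) we may lower $m_1$ to $m_2$, after which the size is at most $2a$. Then
\[
\kappa\ \ge\ \frac1{2a}\prod_{i\ge2}\binom{m_1+\dots+m_i}{m_i}\ \ge\ \frac1{2a}\prod_{i\ge2}\binom{i\,m_i}{m_i}.
\]
The factors with $i=2,3$ are at least $4^{m_i}/(2a+1)$. The others are at least $i^{m_i}\ge4^{m_i}$.\qed

\subsection*{Proof of Lemma~\ref{lem:catalan}}
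We use induction on $n+s$. We may assume that $s\ge2$ and that $f$ consists of the $s$ given trees. Put $\rho_s=C_s/C_{s-1}=2(2s-1)/(s+1)$. This increases with $s$ and satisfies $\rho_s\le s$.

Suppose some variable has at most $s-2$ nodes outside one of the trees. The other trees contain $2s-2$ disjoint subtrees of dimension $n-1$. At least $s$ of them avoid this variable, and the induction hypothesis applies to these. So assume that every variable has at least $s-1$ nodes outside each tree.

Call a variable \emph{rare} if it has fewer than $2s$ nodes, and let $r$ be the number of rare variables. There are $2^rs$ disjoint subtrees of dimension $n-r$, and $2^rs>r(2s-1)$. So one of them avoids all rare variables. By Lemma~\ref{lem:known}(b), it has a $Y$-node with two incomparable $Y$-nodes below it, where $Y$ has $m\ge2s$ nodes in $f$.

Cutting a forest above each of its $Y$-nodes leaves a top part with $R$ holes and a multiset of \emph{$Y$-blocks}, each rooted at its only $Y$-node. By the previous paragraph, some $Y$-block $\beta$ of $f$ has at least two holes. Let $p$ be the pump from the root of $\beta$ to its first hole. It contains $\beta$ and, below the second hole, a block $\beta_0$ without holes. By induction, $N(f-p)\ge C_{s-1}$. Also, $f-p$ has at least $s$ nodes of variable $Y$.

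Partition the rearrangements of $f$, and those of $f-p$, into \emph{cells} according to their top part and their multiset of $Y$-blocks. By the one-variable case of Theorem~\ref{thm:lagrange}, a cell with multiset $\mathcal B$ has $R\,\kappa(\mathcal B)$ members. Adding the blocks of $p$ maps the cells of $f-p$ injectively to cells of $f$ with the same top part. So it suffices to show $\kappa(\mathcal B)\ge\rho_s\,\kappa(\mathcal B')$ whenever this map sends $\mathcal B'$ to $\mathcal B$.

If all blocks in $\mathcal B'$ are equal, then $\kappa(\mathcal B')\le1/s$ and $\kappa(\mathcal B)\ge1$, which is enough. Otherwise let $a$ and $b$ be the multiplicities of $\beta$ and $\beta_0$ in $\mathcal B$. Lemma~\ref{lem:count}(b) gives
\[
\frac{\kappa(\mathcal B)}{\kappa(\mathcal B')}\ \ge\ \frac{\kappa(\mathcal B)}{\kappa(\mathcal B-\beta-\beta_0)}=\frac{(m-1)(m-2)}{ab}.
\]
We have $a+b\le m$. The case $a=b=m/2$ is impossible, because a forest has more leaves than branching nodes. Hence $ab\le\sigma^2-1$ if $m=2\sigma$, and $ab\le\sigma(\sigma+1)$ if $m=2\sigma+1$. In both cases the ratio is at least $\rho_\sigma\ge\rho_s$.\qed

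\subsection*{Proof of Lemma~\ref{lem:structure}}
Put $\Lambda=2^{k+2}$ and $d=n+k$. All asymptotic notation refers to $\Lambda\to\infty$ and is uniform in $n$, the grammar and $t$. By Lemma~\ref{lem:min}(a), the root has two children of dimension $d$, and their subtrees contain all $n$ variables. Call these subtrees the \emph{halves}. For $n=1$ they satisfy the lemma, so assume $n\ge2$.

\paragraph*{Pieces and deviants}
We choose splitting nodes recursively, starting with the root. For each chosen node of dimension $j\ge1$, take two children of dimension $j-1$, and choose a splitting node of dimension $j-1$ in the subtree of each. At the root we take the two halves. The subtree at a chosen node of dimension $j$ is a \emph{$j$-piece}. The $j$-pieces are pairwise disjoint, and there are $2^{n-1-j}\Lambda$ of them. In any union of paths from the root to pieces, each node has at most two children.

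Fix an $n$-piece in the first half. It contains a pump $p$. Put $t'=t-p$. By Lemma~\ref{lem:min}(b),
\begin{equation}\label{eq:small}
N(t')<C_{\Lambda-1}<4^\Lambda .
\end{equation}
From now on we work in $t'$, and keep only the pieces that are disjoint from the fixed one. This leaves $2^{n-1-j}(\Lambda-2)$ $j$-pieces for $j\le n$, and $\Lambda/4-1$ pieces of dimension $n+1$.

For each variable, declare a most frequent rule in $t'$ to be its \emph{default}. A node with any other rule is a \emph{deviant}. Let $a$ be the number of deviants, and let $\nu=|D(t')|$ be the number of variables that have one.

A tree is \emph{regular} if it uses only default rules. There is at most one regular $Y$-tree, and no variable repeats along a path in it. The \emph{level} of $Y$ is the dimension of this tree, or $\infty$ if there is none. A regular tree of dimension $j$ has subtrees of all dimensions $0,\dots,j$, so it contains variables of all these levels. In particular, it has at least $j+1$ variables, and finite levels are at most $n-1$.

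\paragraph*{Step 1: $\nu=O(\sqrt\Lambda)$}
Assume $\nu\ge\sqrt\Lambda$, and note that $\nu\le n$. By Lemma~\ref{lem:count}(c), a variable with $a_Y\ge1$ deviants has $\kappa_Y\ge2^{a_Y}/c$ for an absolute constant $c$. So Lemma~\ref{lem:count}(a) and \eqref{eq:small} give $a=O(\Lambda+\nu)$. Hence, for some $r=O(\log\nu)$, each half has more than $a$ pieces of dimension $n-1-r$, and therefore a regular one.

The paths from the root to these two regular pieces share only the root. So for one of the two pieces, say $s$, at least $(\nu-1)/2$ variables have a deviant that is not above $s$. Delete all nodes above $s$, and let $f$ be the remaining forest.

Those of these variables that occur in $s$ belong to $D(f)$. Since $s$ is regular, its variables can be ordered so that parents precede children. Since $s$ is also a component of $f$, Lemma~\ref{lem:count}(a) shows that $N(f)$ is at least the product, over these variables, of their numbers of nodes in $s$.

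Put $x=\lfloor\nu/8\rfloor$. The tree $s$ has $2^x$ disjoint subtrees of dimension $n-1-r-x$, and each of them misses at most $r+x$ variables. So all but at most $2(r+x)$ variables occur in more than half of these subtrees. As $(\nu-1)/2-2(r+x)\ge\nu/5$, we obtain
\[
4^\Lambda>N(f)\ge2^{(x-1)\nu/5}.
\]
Thus $\nu=O(\sqrt\Lambda)$. The bound $a=O(\Lambda+\nu)$ did not use our assumption, so $a=O(\Lambda)$.

\paragraph*{Two estimates}
Put $\Phi(y,b)=(y+b)\ln(y+b)-y\ln y-b\ln b$. This function is concave, homogeneous of degree one, and increasing in both arguments, and $\Phi(0,b)=0$. For integers $y,b\ge1$ we have $\binom{y+b}{y}\ge e^{\Phi(y,b)}/(y+b+1)$.

Let $S$ be a set of variables with $y$ deviants in total, and let $H(S)$ be the sum of $\ln\kappa_Y(t')$ over $Y\in S\cap D(t')$. Then
\begin{align}
H(S)&\ge y\ln4-o(\Lambda),\label{eq:four}\\
H(S)&\ge\Phi(y,b)-o(\Lambda)\quad\text{if each $Y\in S$ has at least $b$ default nodes, $1\le b\le4\Lambda$.}\label{eq:phi}
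\end{align}
These follow from parts (c) and (b) of Lemma~\ref{lem:count}, respectively. Each variable contributes an error of $O(\log\Lambda)$, we have $\nu\log\Lambda=o(\Lambda)$, and $\Phi(\cdot,b)$ is subadditive.

By Lemma~\ref{lem:count}(a) and \eqref{eq:small}, the values of $H$ on disjoint sets add up to less than $\Lambda\ln4$. In particular, $a\le\Lambda+o(\Lambda)$. Let $E$ be the number of regular $(n-2)$-pieces. Then $E\ge2\Lambda-4-a\ge\Lambda-o(\Lambda)$, so each of the levels $0,\dots,n-2$ is attained.

\paragraph*{Step 2: one variable has almost all deviants}
We claim that there is a variable $X$ such that the other variables have the levels $0,\dots,n-2$, one each, and have only $o(\Lambda)$ deviants in total.

\emph{Case A: some variable $X$ has level $n-1$.}
Then all levels are finite and distinct, and the children of a default node have smaller level than the node itself. Let $\alpha_1\Lambda$, $\alpha_2\Lambda$ and $\alpha_3\Lambda$ be the numbers of deviants of level $n-1$, of level $n-2$, and of smaller level. Write $E=(2-\delta)\Lambda$.

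Give a node of level $j$ the weight $2^{j-n+1}$. Consider the union of the paths from the root to the roots of the regular $(n-2)$-pieces. Its $E$ leaves have weight $1/2$. The \emph{gain} of an inner node is the total weight of its children in this union minus its own weight. The gains add up to at least $E/2-1$. A default node has gain at most $0$. The three kinds of deviants have gain at most $1$, $3/2$ and $2$.

Each of the $\delta\Lambda-4$ other $(n-2)$-pieces contains a further deviant, which lies outside the union. Therefore
\[
\alpha_1+\tfrac32\alpha_2+2\alpha_3\ge1+\tfrac\delta2-o(1),
\qquad
\alpha_1+\alpha_2+\alpha_3\ge\tfrac12\bigl(1-\tfrac\delta2\bigr)+\delta-o(1).
\]
Since $a\le\Lambda+o(\Lambda)$, the second inequality gives $\delta\le0.7$. With $z=\frac{3\alpha_2}{2+\delta}+2\alpha_3$, the first gives $\alpha_1+z\ge1-o(1)$.

The variable of level $n-2$ has at least $E$ default nodes. If $n\ge3$, there are at least $4\Lambda-8-a\ge2.9\Lambda$ regular $(n-3)$-pieces, and each contains all variables of smaller level. So \eqref{eq:four} and \eqref{eq:phi} yield
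\[
\ln4\ \ge\ \alpha_1\ln4+\Phi(\alpha_2,2-\delta)+\Phi(\alpha_3,2.9)-o(1).
\]
Now $\Phi(\frac12,2.9)>1.41$. Also $\Phi(\frac{2+\delta}3,2-\delta)>1.48$ at $\delta=0$ and at $\delta=0.7$, and by concavity in between. As $\Phi$ is concave and increasing in its first argument, the two $\Phi$-terms add up to at least $1.41\min(1,z)$. Since $\ln4<1.39$ and $\alpha_1+z\ge1-o(1)$, this forces $z=o(1)$, as claimed.

\emph{Case B: no variable has level $n-1$.}
Then every $(n-1)$-piece contains a deviant, so $a\ge\Lambda-2$. Call an $(n+1)$-piece \emph{simple} if it has exactly four deviants, necessarily one in each of its $(n-1)$-pieces. Since $a\le\Lambda+o(\Lambda)$, there are $\Lambda/4-o(\Lambda)$ simple pieces, and they contain all but $o(\Lambda)$ deviants.

Call a variable \emph{common} if it occurs in every regular tree of dimension $n-2$. There are at most two such trees, and each misses at most one variable. So at most two variables are not common. A common variable has finite level and at least $E$ default nodes, and the children of its default nodes are common. Let $y$ be the number of deviants with a common variable.

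We show that every simple piece has more regular $(n-2)$-pieces than common deviants. This is clear if at least five of its eight $(n-2)$-pieces are regular. Otherwise exactly four are regular, and all four deviants lie in the other four. The root of the simple piece is then joined by default nodes to two disjoint regular trees of dimension $n-2$. So its level is at least $n-1$, and hence infinite. A lowest node of infinite level in the piece must be a deviant, and it is not common. Thus there are at most three common deviants.

Summing over the simple pieces gives $E\ge y+\Lambda/5$, which is at least $1.1\,y$. By \eqref{eq:four} and \eqref{eq:phi},
\[
\Lambda\ln4\ \ge\ (a-y)\ln4+y\,\Phi(1,1.1)-o(\Lambda).
\]
Since $\Phi(1,1.1)>\ln4$ and $a\ge\Lambda-2$, we get $y=o(\Lambda)$.

Hence some simple piece has no common deviant. Consider the path from its root to one of its deviants. It has at least three nodes, and all but the last are default. None of them is common, for otherwise the last one would be. So some variable $X$ repeats on the path, and therefore has infinite level. The other $n-1$ variables must then have the levels $0,\dots,n-2$. They are all common, so the claim follows.

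\paragraph*{Step 3: eliminating the remaining deviants}
Call the variables other than $X$, and their nodes, \emph{low}. The children of a default low node are low and have smaller level. This gives the following property.
\begin{itemize}
\item[$(*)$] A subtree with a low root and no low deviant is regular. It contains no $X$-node and has dimension at most $n-2$.
\end{itemize}
Call an $(n-1)$-piece \emph{clean} if it has no low deviant. By $(*)$, its root is an $X$-node. By Step~2, all but $o(\Lambda)$ of the $(n-1)$-pieces are clean.

Let $U$ be the union of the paths from the root to the roots of the $(n-1)$-pieces. Choose an $X$-node $u$ of $U$ for which the number $g$ of branching nodes of $U$ properly above it is least. Delete all nodes above $u$. Let $f$ be the remaining forest, and let $y=o(\Lambda)$ now denote the number of low deviants in $f$. All $(n-1)$-pieces lie in $f$.

Exactly $g+1$ components of $f$ meet $U$. Those attached at the first $g-1$ branching nodes have low roots, by the choice of $u$. Each contains an $(n-1)$-piece, and hence a low deviant by $(*)$. So $g\le y+1$.

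We first estimate $\kappa_X(f)$. There are $c\ge\Lambda-2-y$ clean pieces. In each of them, a lowest $X$-node uses a rule without $X$ on its right-hand side. Next, let $U'$ be the union of the paths in $f$ from the roots of components to the roots of clean pieces. Its $c$ leaves are $X$-nodes, and it has at least $c-g-1$ branching nodes.

Consider a maximal connected set of low nodes of $U'$, with $b$ branching nodes. Exactly $b+1$ edges of $U'$ lead from it down to $X$-nodes. Each such edge starts at a low deviant, so there are at most $2y$ of them over all these sets. Each set has at most one parent. Hence at most $2y$ branching nodes of $U'$ are low or have a low child in $U'$. The others are $X$-nodes whose rule has $X$ on its right-hand side.

Both kinds of $X$-rules are therefore used at least $w=\Lambda-4-4y$ times in $f$. So $X\in D(f)$, and
\[
\kappa_X(f)\ \ge\ \kappa(w-1,w)=C_{w-1}\ \ge\ 4^{-4-4y}\,C_{\Lambda-1}.
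\]

We now turn to the low variables. At least $E-2y\ge R:=\Lambda/2$ regular $(n-2)$-pieces lie in clean pieces. Each contains all low variables. The parent of its root is an $X$-node, since a default low node has no child of level $n-2$.

Order $D(f)$ by decreasing level, so that $X$ comes first. As $u$ is a root of $f$, Lemma~\ref{lem:count}(a) applies with $D'=D(f)$, $R_X=1$, and $R_Y=R$ for low $Y$. A low variable with $y_Y\ge1$ deviants in $f$ contributes at least
\[
R\,\kappa(y_Y,R)=\binom{R+y_Y-1}{y_Y}\ge\frac{R^{y_Y}}{y_Y!}.
\]
If $y\ge1$, we conclude that
\[
N(t')\ \ge\ N(f)\ \ge\ 4^{-4-4y}\,C_{\Lambda-1}\,\frac{R^y}{y!}\ \ge\ C_{\Lambda-1}\Bigl(\frac{\Lambda}{2\cdot4^8\,y}\Bigr)^{y}.
\]
Since $y=o(\Lambda)$, this contradicts \eqref{eq:small}. Hence $y=0$ and $g\le1$.

\paragraph*{Conclusion}
Let $s_2$ be the $d$-piece of the second half. The root of $t'$ and the root of $s_2$ are both branching nodes of $U$. Since $g\le1$, no node of $s_2$ was deleted in Step~3. So $s_2$ has no low deviant, and by $(*)$ it has the required property with respect to $X$. Moreover, every $(n-1)$-piece that we kept is clean, and so is an $X$-tree.

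Now repeat the argument with a pump taken from an $n$-piece of the second half. This shows that the $d$-piece $s_1$ of the first half has the required property with respect to some variable $X'$. Some $(n-1)$-piece is kept both times, so $X'=X$.\qed

\end{document}
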